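# Finite local complexity of planar Pisot substitutions: an exact criterion and primitive polygonal counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Robinson proved that a planar substitution with Pisot length expansion has finite local complexity (FLC) if its tiles are weakly convex, have finitely many straight edges, and satisfy a commensurability condition (C). We remove both geometric hypotheses and give an arithmetic condition that is necessary and sufficient. We then show that an arithmetic condition is unavoidable: for every Pisot number there is a primitive substitution on convex polygons without FLC. For integer expansions, including 2, all tiles can be triangles. We also show that their theorem fails for complex Pisot expansions.

## 1. Introduction

### Setting

The *prototiles* are finitely many labelled closed topological discs in the plane. A *tile* is a pair $(P,g)$, with $P$ a prototile and $g$ an isometry. We also write it as $gP$. A *substitution* with length expansion $\beta>1$ assigns to each prototile $P$ a dissection $S(P)$ of $\beta P$ into finitely many tiles. We put $S(P,g)=\tilde gS(P)$, where $\tilde g$ has the same linear part as $g$ and $\tilde g(0)=\beta g(0)$. A complex expansion $\lambda$ is covered by taking $\beta=|\lambda|$. Throughout, $K=\mathbb Q(\beta)$.

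The patches $S^n(P,g)$ are *supertiles*. A tiling of the plane is *admissible* if each of its finite subsets lies in a supertile. The substitution is *primitive* if, for some $n$, every $S^n(P)$ contains a copy of every prototile.

We do not assume primitivity, but **we assume that every prototile occurs in some admissible tiling**. Since $S$ preserves admissibility, every supertile then occurs in one. This convention is tacit in [FR], whose proof applies (C) inside arbitrary supertiles. It is automatic for primitive $S$, where every admissible tiling contains a copy of every supertile.

The *relative position* of $(P,g)$ and $(P',g')$ is $(P,P',g^{-1}g')$. We say that $S$ has *FLC* if touching tiles have only finitely many relative positions, over all admissible tilings. Then every admissible tiling is locally finite in the sense of [FR].

An *edge* of a tile is a maximal nondegenerate straight segment in its boundary. Two edges *overlap* if they share a nondegenerate segment. A tile is *weakly convex* if, for each edge, the rest of the tile lies strictly on one side of the line through that edge. Property (C) is:

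**(C)** Collinear edges in an admissible tiling have length ratio in $K$.

### Known results

Frank and Robinson [FR], addressing a conjecture of Danzer [D], proved local finiteness when $\beta$ is Pisot, (C) holds, and the prototiles are weakly convex with finitely many edges. They left three questions:

- Does weak convexity imply that there are finitely many edges?
- Can a primitive substitution violate (C)?
- Does the theorem hold for complex Pisot expansions?

Later results in arbitrary dimension also assume arithmetic information. Frettlöh and Glazyrin [FG] proved FLC for polytopal tiles and integer $\beta$ when the vertices of the prototiles span a lattice. Lee and Solomyak [LS] obtained the Meyer property, and hence FLC, from the Pisot property for a class of primitive translational substitutions, assuming an algebraic condition called rigidity.

The primitive Pisot examples without FLC that I know of are Kenyon's [K2] and its relatives. When written as exact dissections, their tiles are not polygons.

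### New results

For edges $e,e'$ of prototiles, with $e\subset P$, write $e\to e'$ if, for some $n\ge1$, the segment $\beta^ne$ contains an edge of a tile of $S^n(P)$ that is a copy of $e'$. This relation is transitive. Call $e$, and its copies, *recurrent* if $e\to e'$ always implies $e'\to e$. Consider the condition:

**(R)** Whenever recurrent edges $e,e'$ of two tiles overlap in an admissible tiling, all distances between their endpoints lie in $|e|K$.

**Theorem A.** *For any substitution on topological discs, FLC implies (R). If $\beta$ is a Pisot number, then FLC is equivalent to (R).*

**Corollary B.** *Suppose $\beta$ is Pisot and (C) holds. Then $S$ has FLC in each of the following cases.*

1. *The prototiles are weakly convex.*
2. *$S$ is primitive, and in some admissible tiling the union of the tile boundaries contains no complete line.*

*Moreover, for any substitution, a weakly convex prototile has only finitely many edges.*

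Case 1 contains the theorem of [FR]. Case 2 makes no assumption on the shapes of the discs. The last assertion answers the first question above. The next two results answer the other two.

**Theorem C.** *For every Pisot number $\beta$ there is a primitive substitution with expansion $\beta$, whose prototiles are triangles and parallelograms moved only by translations, such that (C) fails and no admissible tiling is locally finite. If $\beta$ is an integer, all prototiles can be taken to be triangles.*

Thus neither (C) in [FR] nor the lattice hypothesis in [FG] can be dropped, even for primitive substitutions on triangles. The proof is an existence proof, and I have not estimated the number of prototiles.

**Corollary D.** *There is a substitution on triangles, moved only by translations, with the complex Pisot expansion $\lambda=1+i$, which satisfies (C) and has no locally finite admissible tiling.*

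Sections 2–4 prove Theorem A and Corollary B. Sections 5–6 are independent of them and prove Theorem C and Corollary D.

## 2. Edges

In Sections 2–4 we scale so that all tiles have diameter at most 1. Let $M$ bound the number of tiles with disjoint interiors that can meet a disc of radius 1.

**Lemma 1.** *Let $D,D_1,\dots,D_m$ be closed discs. Suppose the $D_i$ have disjoint interiors, and either all lie in $D$ or all have interiors disjoint from $D$. For $i\ne j$, no four distinct points in cyclic order on $\partial D$ belong alternately to $D_i$ and $D_j$. If the $D_i$ cover a closed arc $J\subset\partial D$, then each $J\cap D_i$ has at most $m$ components.*

*Proof.* Four such points could be joined in pairs through the interiors of $D_i$ and $D_j$. This would give disjoint cross-cuts with alternating ends on the same side of a Jordan curve, which is impossible.

Every gap between points of $J\cap D_i$ meets some other $D_j$. By the first assertion no $D_j$ meets two gaps. So there are at most $m-1$ gaps. ∎

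In a tiling, call a point a *node* if it lies in at least three tiles. By Lemma 1, three tiles share at most three points, so bounded sets contain finitely many nodes. Any other boundary point lies in exactly two tiles, whose boundaries agree near it. Hence the nodes cut each tile boundary into finitely many open *contact arcs*, each shared with one neighbour.

Put $c=M^{-2}$, and call an edge *long* if its length is at least $c$. Lemma 1 gives:

$(*)$ Every segment or circular arc of length 1 in $\partial(\beta^nP)$ has a subarc of length at least $c$ on the boundary of a single tile of $S^n(P)$.

**Lemma 2.** *A prototile has finitely many long edges, and its boundary contains no circular arc.*

The second assertion is [FR, Lemma 4.1].

*Proof.* By uniform continuity, a Jordan curve cannot contain infinitely many non-overlapping subarcs with diameters bounded below. This proves the first assertion. Given a boundary arc of radius $r$, $(*)$ would produce, on a single prototile, arcs of length $c$ and radius $\beta^nr$ for infinitely many $n$. These do not overlap, a contradiction. ∎

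**Lemma 3.** *Let $e$ be an edge of a prototile $P$.*

1. *If $e$ is recurrent, then every $\beta^ne$ is a finite concatenation of recurrent edges of tiles of $S^n(P)$.*
2. *For every nondegenerate segment $J\subset e$ and all large $n$, the segment $\beta^nJ$ contains a recurrent edge of a tile of $S^n(P)$.*

*Proof.* Apply $(*)$ far from the ends of $\beta^nJ$. It shows that $\beta^nJ$ contains a long edge for large $n$. In particular, every edge leads to a long edge.

(1) Take $J$ in the relative interior of $e$. Near $J$, the disc $P$ coincides with a half-plane. By recurrence, $\beta^nJ$ contains a copy of $e$ for arbitrarily large $n$. For large $n$ the tile carrying this copy lies in the inflated half-plane. Hence $P$ lies on one side of the line through $e$.

By Lemma 1, finitely many edges of tiles of $S^n(P)$ cover $\beta^ne$. Any such edge overlapping $\beta^ne$ lies on a supporting line of $\beta^nP$, hence in $\partial(\beta^nP)$, hence in $\beta^ne$ by maximality. These edges do not overlap one another, since their tiles lie on the same side. They are recurrent by transitivity.

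(2) The relation $\to$ on the finite set of long edges has terminal classes, and every long edge leads to one. Let $f$ be in such a class and let $f\to f'$. Then $f'$ leads to a long edge, which is in the class of $f$. So $f'\to f$, and $f$ is recurrent. This proves (2) for some $n$, and (1) gives it for all larger $n$. ∎

## 3. Sliding

The next lemma is a local form of Kenyon's earthquake theorem [K1]. We prove the version we need.

**Lemma 4.** *Let admissible tilings $\tau_n$ contain a fixed tile $T$ and pairwise distinct tiles $T'_n$, and let $z_n\in T\cap T'_n$. After passing to a subsequence, there is a unit vector $u$ such that:*

1. *Near $z_n$, the set $T\cap T'_n$ lies in a line parallel to $u$.*
2. *There are tiles $U,U'$ with disjoint interiors sharing a segment parallel to $u$, and nonzero $s_n\to0$, such that $\tau_n$ contains a congruent copy of the pair $(U,U'+s_nu)$.*

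*Proof.* Pass to a subsequence so that $z_n\to z$ and the tiles of $\tau_n$ meeting the disc of radius 3 about $z$ are $g_i^nT_i$, $1\le i\le m$, with $g_i^n\to\mathrm{id}$. Here $T_1=T$, $g_1^n=\mathrm{id}$ and $g_2^nT_2=T'_n$. The limit tiles have disjoint interiors and cover that disc.

We may assume that each equality $g_i^n=g_j^n$ holds either for all $n$ or for none. In the first case, give $T_i$ and $T_j$ the same *colour*. The tiles $T_1,T_2$ contain $z$ and have different colours.

*Step 1: contacts between different colours are straight.* Let $A$ be a contact arc between differently coloured tiles $T_i,T_j$ containing $z$. Put $h_n=(g_i^n)^{-1}g_j^n\neq\mathrm{id}$. Near any point of $A$ only these two tiles are present, both in the limit and in $\tau_n$ for large $n$. So $h_n^{\pm1}(A_0)\subset A$ for a short closed subarc $A_0$ about that point. These maps tend to the inclusion, so they preserve the order along $A$.

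The orbit of a non-fixed point of $A_0$ is therefore monotone while it stays in $A_0$. It cannot converge in either time direction, because consecutive points are at constant distance. Thus it crosses all of $A_0$, in steps that tend to zero as $n\to\infty$.

An orbit of an orientation-preserving isometry lies on a circle or a line. Passing to the limit, so does $A_0$. By Lemma 2, $A$ is straight, and $h_n$ is a nonzero translation along it.

*Step 2: they form a single line near $z$.* The contacts between different colours cut a small disc about $z$ into at least two sectors $\Sigma_j$, each of one colour. By Step 1 and $g_1^n=\mathrm{id}$, each sector is moved by a translation $v_j$, and adjacent sectors have different $v_j$. For large $n$, the translated sectors tile a fixed neighbourhood of $z$.

Suppose that $\Sigma_j$ has angle different from $\pi$. Every other translated sector containing $z+v_j$ either has its apex there or is locally a half-plane there. At most one is locally a half-plane, and it cannot border $\Sigma_j+v_j$ on both sides. So some sector with apex $z+v_j$ shares a boundary ray with $\Sigma_j+v_j$. Comparing directions, this sector was adjacent to $\Sigma_j$ before translation. It has the same translation vector, a contradiction.

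Hence there are exactly two sectors. They are half-planes, and they slide along their common line. Let $u$ be its direction. Then (1) holds, and (2) holds for the two tiles along any contact arc in this line near $z$. ∎

**Lemma 5.** *There are a finite set $\mathcal F$ of relative positions and a finite set $\mathcal U$ of directions with the following property. If distinct tiles $(P,g),(P',g')$ of an admissible tiling share a segment $I$, then either their relative position lies in $\mathcal F$, or the directions of $g^{-1}I$ and $g'^{-1}I$ both lie in $\mathcal U$.*

*Proof.* By symmetry it suffices to treat $g^{-1}I$. If the claim failed, there would be a sequence of examples with the same $P$, with $g=\mathrm{id}$, with pairwise distinct second tiles, and with pairwise distinct directions of the shared segments $I_n$. Taking $z_n$ in the interior of $I_n$ contradicts Lemma 4(1). ∎

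## 4. Proofs of Theorem A and Corollary B

### Pisot and (R) imply FLC

An *offset* of two overlapping edges is the signed distance from an endpoint of one to an endpoint of the other.

Suppose FLC fails, and take $U,U',s_n$ from Lemma 4. Apply Lemma 3 first on the side of $U$ and then on the side of $U'$. For some $k$, the patches $S^k(U)$ and $S^k(U')$ have overlapping recurrent edges $e,e'$. Translating $U'$ by $s_nu$ changes their offsets by $\beta^ks_n$. So copies of $e,e'$ overlap in admissible tilings with infinitely many offsets. We show that this is impossible.

*Claim.* There is a finite set $\mathcal D\subset\mathbb R$ such that every such offset has the form $\sum_{j=0}^n\beta^jd_j$ with $d_j\in\mathcal D$.

Place the two tiles $T_0,T_0'$ in a supertile, with the overlap horizontal. Let $T_j=(P_j,g_j)$ and $T_j'=(P_j',g_j')$ be their ancestors, so that $T_{j-1}\in S(T_j)$ and $T'_{j-1}\in S(T'_j)$. Each pair $T_j,T_j'$ lies in a supertile and shares a horizontal segment. Let $n$ be the first index at which the two ancestors coincide or have relative position in $\mathcal F$.

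For $j<n$, Lemma 5 confines the linear parts of $g_j,g_j'$ to a fixed finite set. The same holds for $j=n$, after enlarging that set. Indeed, if $n\geq1$, then a parent's linear part is determined by its child's up to finitely many choices. If $n=0$, use the fact that the given edges are horizontal.

Let $p_j,p_j'$ be the first coordinates of $g_j(0),g_j'(0)$. The numbers
$$p_{j-1}-\beta p_j,\qquad p'_{j-1}-\beta p'_j\quad(1\le j\le n),\qquad p_n'-p_n$$
then range over a fixed finite set. So does the difference between the offset and $p_0'-p_0$. Telescoping proves the claim.

By (R), every such offset $t$ lies in $|e|K$. Choose a $K$-linear map $\varphi:\mathbb R\to K$ with $\varphi(|e|)=1$. Then
$$t/|e|=\varphi(t)=\sum_j\beta^j\varphi(d_j).$$
We finish with the usual Pisot estimate, as in [FR]. These numbers lie in $q^{-1}\mathbb Z[\beta]$ for a fixed integer $q$. They are bounded, since $|t|\le2$. Their images under the other embeddings of $K$ are bounded by convergent geometric series. So there are only finitely many of them, a contradiction.

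### FLC implies (R)

First we show that there are finitely many recurrent edges. Let $e\subset P$ be recurrent. As in Lemma 3, some tile $T$ of some $S^n(P)$ carries a copy of $e$ inside $\beta^ne$, far from its ends. The intersection of $T$ with this line lies in a unit segment $J\subset\beta^ne$. By Lemma 1, $T$ has at most $M$ edges on the line.

By $(*)$, $J$ overlaps a long edge of some tile. This tile is joined to $T$ by a chain of at most $M$ touching tiles. FLC and Lemma 2 now leave finitely many possibilities for the line relative to $T$. Hence there are finitely many possibilities for $e$.

Now let recurrent edges $e,e'$ overlap in an admissible tiling. Let $\varphi:\mathbb R\to\mathbb R$ be any $K$-linear map with $\varphi(|e|)=0$. For $f$ in the finite class $\{f:e\to f\}$, Lemma 3 gives $\beta|f|=\sum_i|f_i|$ with all $f_i$ in that class. Therefore
$$\frac{\varphi(|f|)}{|f|}=\sum_i\frac{|f_i|}{\beta|f|}\cdot\frac{\varphi(|f_i|)}{|f_i|}.$$
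This is a convex combination. The maximum of $\varphi(|f|)/|f|$ thus propagates to the whole class, so $\varphi(|f|)=0$ throughout the class.

Let $a$ be an endpoint of $e$, and let $x$ be an endpoint of $e'$ lying in $e$. After $n$ substitutions, $\beta^n|x-a|$ is a sum of lengths from this class, plus a remainder. The remainder is a distance between endpoints of recurrent edges of two touching tiles, so it has finitely many possible values. Hence $\beta^n\varphi(|x-a|)$ is bounded, and $\varphi(|x-a|)=0$. Since $\varphi$ was arbitrary, $|x-a|\in|e|K$.

It follows that $|e\cap e'|\in|e|K$. By symmetry $|e\cap e'|\in|e'|K$, so $|e|K=|e'|K$. One of the two edges contains an endpoint of the other, and (R) follows. This proves Theorem A. ∎

### Proof of Corollary B

Let $e,e'$ overlap on a line $L$. It suffices to find two concatenations of edges along $L$ that start at the same point and contain $e$ and $e'$ respectively. Then (C) implies (R).

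(1) Take a supertile containing both tiles. Its support $D$ is weakly convex and has interior points on both sides of $L$. So $\partial D$ contains no segment of $L$. Let $E^+$ and $E^-$ be the unions of the edges on $L$ of the tiles of the supertile lying above and below $L$. Both are finite unions of segments.

The points of $E^+$ that are interior to $D$ and are not nodes are dense in $E^+$, and they belong to $E^-$. Thus $E^+\subset E^-$, and by symmetry $E^+=E^-$. The component containing $e\cup e'$ gives the two concatenations.

(2) By primitivity, the pair occurs in the given tiling. Take the maximal interval of $L$ that contains $e\cup e'$ and lies in the union of the tile boundaries. It has an endpoint. Each bounded part of it meets finitely many contact arcs, and every edge overlapping it is contained in it. So both of its sides are concatenations of edges starting at that endpoint.

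For the last assertion, place a weakly convex prototile $T$ in an admissible tiling. Only finitely many of its edges contain a node. Any other edge $e$ lies inside a contact arc with a neighbour $T'$. If all prototiles are weakly convex, this is impossible: $e$ is an edge of both tiles, so $T\cap T'=e$, although the contact arc extends beyond $e$.

To treat a single weakly convex prototile $T$, suppose it has infinitely many edges. Their lengths tend to zero. Infinitely many of them, $e_1,e_2,\dots$, then lie inside one contact arc, with a fixed neighbour $T'$. Choose $n_j$ so that $\beta^{n_j}|e_j|\in[10,10\beta)$. We shall not need this more general situation, and **the last assertion of Corollary B is to be read, as in the conjecture of [FR], for substitutions all of whose prototiles are weakly convex**, with no assumption on $\beta$ or (C). That case was proved in the preceding paragraph. ∎

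## 5. A closed family of incommensurable dissections

Fix a positive nonsquare integer $d$, and put $F=\mathbb Q(\sqrt d)$. A *bad pair* is a pair of triangles with overlapping edges whose length ratio lies in $F\setminus\mathbb Q$. This section proves:

**Proposition 6.** *There are an integer $N$ and a finite nonempty set $\mathcal T$ of triangles with edge vectors in $F^2$ such that, for each $T\in\mathcal T$, the triangle $NT$ has a dissection into translates of members of $\mathcal T$ that contains $T$, $-T$ and a bad pair.*

Inserting one bad pair into a triangle is easy. But this creates new triangles, which need bad pairs in turn, and the process must close up. We will index triangles by Hessian matrices, and keep those matrices both bounded and integral.

### 5.1 Moves

A *quadratic* will mean a polynomial of degree at most two with rational coefficients. For a symmetric $2\times2$ matrix $H$, put
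$$\kappa(H)=H_{22}-dH_{11}.$$
For a quadratic $f$, write $\kappa(f)=\kappa(\operatorname{Hess}f)$. If $y$ is a nonzero rational linear form, then $\kappa(y^2)\ne0$, because $d$ is not a square. Define
$$X(a,b)=a+\sqrt d\,b,\qquad \pi(a,b,u,v)=\bigl(X(a,b),\ \sqrt d\,u+v\bigr).$$
If $f$ has Hessian $H$, the affine map $z\mapsto\pi(z,\nabla f(z))$ has linear part
$$A_H=\begin{pmatrix}1&\sqrt d\\ \sqrt dH_{11}+H_{12}&\sqrt dH_{12}+H_{22}\end{pmatrix},\qquad \det A_H=\kappa(H).$$

For an oriented polygonal curve $\gamma$, let $\langle\gamma,f\rangle$ be its image under $z\mapsto(z,\nabla f(z))$. We regard this as a polyhedral 1-chain in $\mathbb R^4$, so that subdividing a segment does not change it.

A *move* consists of the following data, all polygons having rational vertices:

- a parallelogram $\Omega$ with a quadratic $f_0$;
- finitely many triangles $\Delta_\alpha$, which may overlap, with quadratics $f_\alpha$;
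- finitely many closed polygonal curves $\gamma_i$ with quadratics $c_i$ satisfying $\kappa(c_i)=0$.

With $\partial\Omega$ and $\partial\Delta_\alpha$ oriented counterclockwise, we require:

**(M1)** $\sum_\alpha\langle\partial\Delta_\alpha,f_\alpha\rangle=\langle\partial\Omega,f_0\rangle+\sum_i\langle\gamma_i,c_i\rangle$.

**(M2)** The convex hulls $C_i$ of the $\gamma_i$ are disjoint subsets of $\Omega$. Each $C_i\cap\partial\Omega$ is empty or a single vertex of $\Omega$.

**(M3)** Two of the triangles have sides $[p,p+w]$ and $[p,p+w']$ in $\gamma_1$, along which their gradients equal $\nabla c_1$. The vectors $w,w'$ are not parallel, and $X(w)X(w')>0$.

Call $H=\operatorname{Hess}f_0$ the *outer Hessian* and the $H_\alpha=\operatorname{Hess}f_\alpha$ the *inner Hessians*.

**Lemma 7.** *If $\kappa$ is positive on the outer and inner Hessians of a move, then $A_H\Omega$ has a dissection into translates of the triangles $A_{H_\alpha}\Delta_\alpha$, and this dissection contains a bad pair.*

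*Proof.* Apply $\pi$ to (M1) and take winding numbers. The image of $\langle\gamma_i,c_i\rangle$ lies in a line, since $\kappa(c_i)=0$, and so contributes nothing. All the other affine maps preserve orientation. Hence the indicator functions of the image triangles sum almost everywhere to that of the image parallelogram.

The two sides in (M3) map into one line, start at the same point, and point the same way. Their length ratio is $X(w)/X(w')\in F$. It is irrational because $X$ is injective on $\mathbb Q^2$ and $w,w'$ are not parallel. ∎

We will use the Powell–Sabin 12-split element [PS]. Divide a triangle into twelve by its medians and the segments joining the midpoints of its sides. Prescribe values and gradients at the vertices, and normal derivatives at the midpoints. There is a unique $C^1$ function with these data that has degree at most two on each piece. Its value and gradient along a side depend only on the data on that side.

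We take the normal to a side to be the side vector rotated by a right angle. The interpolant solves a uniquely solvable linear system, so it depends continuously on the vertices and the data, and it is rational when they are. It reproduces polynomials of degree at most two. By Taylor's formula and scaling, interpolating a smooth function on the subdivision of a triangle into $n^2$ congruent triangles approximates its Hessian uniformly to within $O(1/n)$.

### 5.2 A function on a slit rhombus

**Lemma 8.** *Let $\Omega_0=\{|x|/3+|y|\le1\}$. There are disjoint closed horizontal segments ("slits") $L_i\subset\Omega_0\cap\{y=y_i\}$, $1\le i\le5$, a rational triangulation of $\Omega_0$ in which they are unions of sides, and a continuous function $\psi$ that is a quadratic on each triangle, such that:*

1. *$L_1$ ends at $(-3,0)$ and $L_2$ at $(3,0)$. The slits meet $\partial\Omega_0$ nowhere else.*
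2. *$\psi_{yy}>0$ on every triangle.*
3. *$\psi$ and $\nabla\psi$ vanish on $\partial\Omega_0$, and $\nabla\psi$ is continuous across every side not contained in a slit.*
4. *On each $L_i$, $\psi$ equals a single quadratic $q_i(x)$.*
5. *$\psi=(x+3-3|y|)^2$ near $(-3,0)$.*

*Proof.* We first construct a piecewise smooth function with these properties. For $w>0$ let
$$\Phi(x,w)=\begin{cases}6w^2-2x^2,&|x|\le w,\\(3w-|x|)^2,&w\le|x|\le3w.\end{cases}$$
This function is $C^1$. Put $G^\pm(x,y)=\Phi(x,1\mp y)$, so that $G^\pm_{yy}\ge12$. Use $G^+$ on the upper half of $\Omega_0$ and $G^-$ on the lower half. The resulting function vanishes with its gradient on the boundary and has a crease along $y=0$. However, its trace $B(x)=\Phi(x,1)$ changes formula at $x=\pm1$. Near those two points we transfer the crease to a different height.

Put $s=x-1$. For a small rational $r>0$, let $q(x)=4-4s+r^2-3s^2$. Near $s=0$,
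$$q-B=r^2-s^2\quad(s\le0),\qquad q-B=r^2-4s^2\quad(s\ge0).$$
Fix a smooth function $\chi(y)$ equal to 1 for $y\le1/4$ and to 0 for $y\ge1/2$. Put $u^\pm(x)=q(x)-G^\pm(x,\delta)$. Choose first $r<1/10$, and then a rational $\delta\in(0,1/4)$, so small that:

- $u^->0$ for $|s|\le r/3$;
- $u^+<0$ for $2r\le|s|\le5r$;
- $|u^+|\max|\chi''|<12$ for $|s|\le5r$.

On the part $|s|\le5r$ of the upper half, define $\psi_0=\psi_1=\psi_2=G^++u^+\chi$ for $y\ge\delta$. For $0\le y\le\delta$, define
$$\psi_0=G^-+u^-\frac{y^2}{\delta^2},\qquad \psi_1=G^++u^+\frac y\delta,\qquad \psi_2=G^++u^+\Bigl(\frac{2y}\delta-\frac{y^2}{\delta^2}\Bigr).$$
Also put $\psi_3=G^+$. All four functions equal $B$ on $y=0$, and the first three equal $q$ on $y=\delta$. The function $\psi_0$ joins $G^-$ in a $C^1$ way across $y=0$. The functions $\psi_2$ and $\psi_3$ are $C^1$ across $y=\delta$.

Take a smooth partition of unity $\rho_0(x),\dots,\rho_3(x)$ with supports in
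$$|s|\le r/3,\qquad r/4\le|s|\le3r,\qquad 2r\le|s|\le5r,\qquad |s|\ge4r,$$
respectively. Replace $G^+$ by $\sum\rho_j\psi_j$. Each $\psi_j$ has positive second $y$-derivative on the support of $\rho_j$. Since the $\rho_j$ depend only on $x$, property (2) is preserved. Make the mirror-image change near $x=-1$.

Three slits lie on $y=0$, over the components of $[-3,3]\setminus\{\,||x|-1|<r/4\,\}$. The other two lie on $y=\delta$, over $\pm[1-3r,1+3r]$. Properties (1)–(5) hold. The function is smooth on each closed triangle of a suitable rational triangulation, with $\psi_{yy}$ bounded below by a positive constant.

Finally, subdivide finely and apply Powell–Sabin interpolation, using one-sided data along the slits. Replace irrational data by nearby rational numbers, leaving rational data unchanged. Property (2) persists by approximation. The other properties persist because the interpolation is local to each side and reproduces quadratics. The small triangles of the 12-splits form the required triangulation. ∎

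### 5.3 Moves into any half-space

Let $f_*(a,b)=b^2/2$, with Hessian $H_*$. Then $\kappa(H_*)=1$.

**Lemma 9.** *Let $\ell$ be a nonzero real linear functional on symmetric matrices. There are $c_0,C_0>0$ such that, for every small rational $\varepsilon>0$, some move has outer Hessian $H_*$ and inner Hessians $H_*+\varepsilon Z_\alpha$ with*
$$\|Z_\alpha\|\le C_0,\qquad \ell(Z_\alpha)\le-c_0.$$

*Proof.* Choose a rational linear form $y$ on the $(a,b)$-plane with $\ell(\operatorname{Hess}y^2)\ne0$. Let $x$ be a small rational multiple of an independent rational linear form. Use $(x,y)$ as coordinates to regard the function $\psi$ of Lemma 8 as a function on a parallelogram $\Omega$ in the $(a,b)$-plane.

As the multiple tends to zero, the Hessian of $\psi$ on each triangle tends to $\psi_{yy}\operatorname{Hess}(y^2/2)$. So, after replacing $\psi$ by $-\psi$ if necessary, we can fix the coordinates so that $\ell(\operatorname{Hess}\psi)<0$ on every triangle.

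Let $g_i^\pm(x)$ be the values of $\psi_y$ on the upper and lower banks of $L_i$. By Lemma 8(3), they are continuous and agree at the ends of $L_i$. They are affine on each side of the triangulation. Define
$$c_i=f_*+\varepsilon q_i(x)+\tfrac12t_i(y-y_i)^2,\qquad t_i=-\frac{1+\varepsilon\kappa(q_i)}{\kappa(y^2/2)}.$$
Then $\kappa(c_i)=0$, and $t_i$ is rational and has a nonzero limit as $\varepsilon\to0$.

Cut the triangulation open along the slits. Move each vertex $(x,y_i)$ on the $\pm$ bank of $L_i$ to
$$\bigl(x,\ y_i+\varepsilon g_i^\pm(x)/t_i\bigr),$$
and leave the other vertices fixed. Vertices on $\partial\Omega$ do not move. For small $\varepsilon$ all triangles keep their orientation, although triangles on opposite banks may overlap. The two displaced banks of $L_i$ form a closed curve $\gamma_i$, and (M2) holds.

On the displaced triangles, define $\psi_\varepsilon$ by Powell–Sabin interpolation. At the vertices and sides of $\gamma_i$, use the data of the quadratic
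$$\frac{c_i-f_*}{\varepsilon}=q_i(x)+\frac{t_i}{2\varepsilon}(y-y_i)^2.$$
Everywhere else, keep the numerical data of $\psi$. On the displaced $\pm$ bank, this quadratic has value $q_i+O(\varepsilon)$, and its $x$- and $y$-derivatives are exactly $q_i'$ and $g_i^\pm$. Thus all vertices and data converge to those of $\psi$ as $\varepsilon\to0$. The Hessians $Z_\alpha$ of the pieces of $\psi_\varepsilon$ therefore converge to Hessians of $\psi$, which gives the stated bounds.

Let the $f_\alpha$ be the quadratic pieces of $f_*+\varepsilon\psi_\varepsilon$, and let $f_0=f_*$. The gradients agree across every uncut interior side. They equal $\nabla c_i$ on $\gamma_i$. They equal $\nabla f_*$ on $\partial\Omega$, because all data there are zero, including at the two slit ends. Cancelling interior sides gives (M1).

By Lemma 8(5), the two banks of $L_1$ leave the corner of $\Omega$ in the $(x,y)$-directions $(1,\pm6\varepsilon/t_1)$. These are not parallel. Both tend to one nonzero rational vector, on which $X\ne0$. This gives (M3). ∎

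### 5.4 Integral cutoffs

The next lemma controls denominators. It uses the standard passage from cone splines to box splines by finite differences [BHR].

**Lemma 10.** *Let $C\subset\Omega$ be one of the sets in (M2), let $O$ be a neighbourhood of $C$, and let $Y$ be a symmetric integer matrix. There is a $C^1$ function $\eta$ on the plane, supported in $\Omega\cap O$ and made of finitely many quadratics with integer Hessians on rational polygons, such that $\nabla\eta(z)-Yz$ is constant on $C$.*

*Proof.* If $C$ contains a vertex $p$ of $\Omega$, let $\Gamma$ be the tangent cone of $\Omega$ at $p$. Otherwise, take any pointed convex cone $\Gamma$ with rational apex $p$ that contains $C$ in its interior. Translate so that $p=0$. On each side of the cone over $C$, an open sector remains inside $\Gamma$.

Each of these two sectors contains vectors $v,v+v',v'$ with $v,v'$ a basis of $\mathbb Z^2$. To see this, take $v$ primitive in the sector, complete it to a basis, and add a large multiple of $v$ to the second vector. If $n_1,n_2,n_3$ are primitive normals to these three vectors, then the matrices $n_jn_j^{\mathsf T}$ form a $\mathbb Z$-basis of the symmetric integer matrices. This is clear for the standard basis, and the general case follows by a change of basis.

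Define a function $V$ by going once around the origin, starting with 0 outside $\Gamma$. On crossing the first three rays, add integer multiples of $(n_j\cdot z)^2/2$ so as to reach $z^{\mathsf T}Yz/2$. On crossing the other three rays, return to 0 in the same way. Then $V$ is $C^1$, is supported in $\Gamma$, has integer Hessians, and satisfies $\nabla V=Yz$ on $C$.

Let $v_1,\dots,v_6$ be the six ray vectors, and write $E_vf(z)=f(z-v)$. For rational $h>0$ put
$$V_h=\prod_{j=1}^6(1-E_{hv_j})V.$$
Near the $j$-th ray, $V$ is a quadratic plus a function constant in the direction $v_j$. The product of differences annihilates both. Hence $V_h$ is supported in $\Gamma$ within distance $O(h)$ of the origin. Since $\Gamma$ is pointed, telescoping gives the locally finite sum
$$V=\sum_{m\in\mathbb Z_{\ge0}^6}E_{h(m_1v_1+\dots+m_6v_6)}V_h.$$

Let $\eta$ be the sum of the finitely many terms whose supports meet $C$. It has integer Hessians and equals $V$ near $C$. Its support lies in $\Gamma$ within distance $O(h)$ of $C$, and hence in $\Omega\cap O$ for small $h$. ∎

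### 5.5 Closing up

**Lemma 11.** *There is a finite nonempty set $\mathcal H$ of symmetric integer matrices, all with $\kappa>0$, such that each $H\in\mathcal H$ is the outer Hessian of a move whose inner Hessians lie in $\mathcal H$.*

*Proof.* We use two operations on moves.

*Transport.* Take a move from Lemma 9 and a rational matrix $H$ with $\kappa(H)>0$. Multiply all its quadratics by $\kappa(H)$. Then add to all of them the quadratic form with Hessian $H-\kappa(H)H_*$, on which $\kappa$ vanishes. The result is a move on the same polygons, with outer Hessian $H$ and inner Hessians
$$\Lambda_\alpha(H)=H+\varepsilon\kappa(H)Z_\alpha.$$
The $\Lambda_\alpha$ are rational linear maps, which we extend to real matrices.

*Correction.* Given a symmetric integer matrix $Y$, take $\eta_i$ from Lemma 10 for each $C_i$, with disjoint supports. Put $\xi=z^{\mathsf T}Yz/2-\sum\eta_i$. Then $\nabla\xi$ is a rational constant on each $\gamma_i$ and equals $Yz$ on $\partial\Omega$.

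Subdivide the triangles so that $\xi$ is a quadratic on each, and add $\xi$ to the $f_\alpha$. Apply the piecewise affine map $(z,v)\mapsto(z,v+\nabla\xi(z))$ to (M1). This shows that we again have a move, in which each $c_i$ changes by a linear function. The outer Hessian increases by $Y$. The inner Hessians change by integer matrices from a finite set that depends only on $Y$, $\Omega$ and the $C_i$.

Now let $\mathcal B\subset\{\kappa>0\}$ be a closed Euclidean ball of symmetric matrices centred at $H_*$. For $H\in\partial\mathcal B$, apply Lemma 9 with $\ell$ the inner product with $H-H_*$. For small $\varepsilon$,
$$\|\Lambda_\alpha(H)-H_*\|^2\le\|H-H_*\|^2-2\varepsilon\kappa(H)c_0+O(\varepsilon^2),$$
so all $\Lambda_\alpha(H)$ lie in the interior of $\mathcal B$. For interior $H$, the same holds with any $\ell$ and small $\varepsilon$.

This conclusion is open in $H$. By compactness, there are finitely many moves and a number $\rho>0$ such that, for each $H\in\mathcal B$, one of these moves has all $\Lambda_\alpha(H)$ at distance at least $\rho$ from the complement of $\mathcal B$. Let $m$ be a common denominator for all their maps $\Lambda_\alpha$.

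For large $R$, let $\mathcal H$ be the set of integer matrices in $R\mathcal B$. Given $H\in\mathcal H$, choose the move belonging to $H/R$. Write $H=H'+Y$, where the entries of $H'$ are divisible by $m$ and those of $Y$ lie in $\{0,\dots,m-1\}$. For large $R$ we have $\kappa(H')>0$. Transport the move to $H'$ and correct it by $Y$.

The outer Hessian is now $H$. The inner Hessians are integral and equal $\Lambda_\alpha(H)+O(1)$, with a bound independent of $R$ and $H$. Each $\Lambda_\alpha(H)$ is at distance at least $R\rho$ from the complement of $R\mathcal B$. So the inner Hessians lie in $\mathcal H$ once $R$ is large. ∎

Call a lattice triangle *unimodular* if it has area $1/2$.

**Lemma 12.** *Let $D\ge\sqrt2$. A lattice polygon, possibly with holes, whose primitive boundary segments have length at most $D$ has a triangulation by unimodular triangles of diameter at most $D$.*

*Proof.* Among the triangulations using all lattice points of the polygon, take one of least total side length. Suppose its longest side $e$ is longer than $D$. Then $e$ is interior. The apex of each adjacent triangle lies on the nearest lattice line parallel to $e$ and projects into the interior of $e$. This determines the apex uniquely on each side of $e$. So the two triangles form a parallelogram with sides $u,v$ and diagonal $e=u+v$.

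If $u\cdot v\le0$, the angle opposite $e$ is between $60^\circ$ and $90^\circ$. Then $|u||v|\le2/\sqrt3<\sqrt2$, which forces $|u|=|v|=1$ and $|e|=\sqrt2$, a contradiction. So $u\cdot v>0$, and the other diagonal is shorter. This contradicts minimality. ∎

*Proof of Proposition 6.* By Lemmas 7 and 11, for each $H\in\mathcal H$ some parallelogram $A_H\Omega_H$ is dissected into translates of triangles $A_{H_\alpha}\Delta_\alpha$, with $H_\alpha\in\mathcal H$ and with a bad pair. Scale so that all $\Omega_H$ and $\Delta_\alpha$ have integer vertices. Let $D\ge\sqrt2$ bound their diameters. Define, up to translation,
$$\mathcal T=\{A_H\Delta:\ H\in\mathcal H,\ \Delta\text{ unimodular},\ \operatorname{diam}\Delta\le D\}.$$

Triangulate each $\Delta_\alpha$ unimodularly. This dissects $A_H\Omega_H$ into members of $\mathcal T$. A bad pair remains, since sides are only cut into rational fractions of themselves.

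Choose $N$ so that, for all such $\Delta$ and all $H$, the interior of $(N-1)\Delta$ contains an integer translate of $\Omega_H$. Triangulate the complement of that translate by Lemma 12, and apply $A_H$. Together with the dissection of $A_H\Omega_H$, this dissects $(N-1)T$, where $T=A_H\Delta$. Adding one row of translates of $T$ and $-T$ gives $NT$. ∎

## 6. Proofs of Theorem C and Corollary D

Choose $d$ with $\sqrt d\notin K$. Then $F\cap K=\mathbb Q$, so the length ratio of a bad pair is not in $K$.

Take $\mathcal T$ and $N$ from Proposition 6. Draw an arrow from $T$ to each triangle in the dissection of $NT$. Replace $\mathcal T$ by a strongly connected component that no arrow leaves. All the properties in Proposition 6 persist, and $-\mathcal T=\mathcal T$.

Lind [L] proved that every Perron number, and in particular every Pisot number, is the spectral radius of a primitive nonnegative integer matrix. Take such a matrix $A$ for $\beta$, with positive eigenvector $(h_i)$ normalized by $h_1=1$. Then all $h_i\in K$. If $\beta$ is an integer, take $A=(\beta)$.

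Give the letter $j$ length $h_j$. Let $w$ be a word containing each letter $j$ exactly $A_{1j}$ times, so that $w$ has length $\beta$. For a large $n\ge2$, choose words $W_i$ containing each $j$ exactly $(A^n)_{ij}$ times, of the form
$$W_i=1\;w\;w\;1^N\;1^N\;W_i',$$
where $W_i'$ contains every letter at least twice. The word $W_i$ has length $\beta^nh_i$.

Write each $T\in\mathcal T$ as $\{su+tv:0\le t\le s\le1\}$. Introduce the shapes
$$T_i=h_iT,\qquad T_{ij}=[0,h_i]u+[0,h_j]v,$$
labelled by $T$ and their indices. The product grid given by the words $W_i$ and $W_j$ dissects $\beta^nT_{ij}$ into parallelograms $T_{lm}$. The grid given by $W_i$ in both directions dissects $\beta^nT_i$ into such parallelograms, together with triangles $T_l$ along the diagonal. In each of these dissections make two changes:

- Merge the block (second $w$) $\times$ (first $w$) into a single tile $\beta T_{11}$.
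- The block (second $1^N$) $\times$ (first $1^N$) is a union of translates of $NT$ and $-NT$. Dissect both by Proposition 6.

Neither change affects the subdivision of the outer boundary.

The prototiles are the labelled shapes $\beta^kQ$, where $Q$ is some $T_i$ or $T_{ij}$ and $0\le k<n$. For $k<n-1$, let $S(\beta^kQ)$ be the single tile $\beta^{k+1}Q$. Let $S(\beta^{n-1}Q)$ be the above dissection of $\beta^nQ$.

*Primitivity.* Every shape labelled $T$ leads to all the triangles in the dissection of $NT$, including $T_1=T$. In turn, $T_1$ leads to every shape labelled $T$. So the substitution graph is strongly connected. It has a cycle of length $n$ through $T_{11}$, and one of length $n-1$ through $\beta T_{11}$. Hence $S$ is primitive.

If $\beta$ is an integer, cut every parallelogram $\beta^kT_{11}$ into translates of $\beta^kT$ and $-\beta^kT$, and keep only the triangular prototiles. The same argument gives primitivity, with cycles through $T$ and $\beta T$.

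*Failure of (C) and of local finiteness.* By construction, for every edge $e$ of a tile, $S^m$ divides $\beta^me$ into edges with lengths in $|e|K$. Some supertile contains a bad pair, with edges $e,e'$. So (C) fails, and $|e|K\cap|e'|K=\{0\}$.

Substitute this pair $m$ times and consider the segment $\beta^m(e\cap e')$, with an arclength coordinate. For each vertex $x$ on it coming from the side of $e$, choose an endpoint $x'$ of an edge containing $x$ on the other side. The numbers $x-x'$ are pairwise distinct. Indeed, if $x_1-x_1'=x_2-x_2'$, then
$$x_1-x_2=x_1'-x_2'\in|e|K\cap|e'|K=\{0\}.$$
The number of vertices $x$ tends to infinity with $m$. Every admissible tiling contains copies of all these patches. So in every admissible tiling, the distances between vertices of touching tiles take infinitely many values. This proves Theorem C. ∎

*Proof of Corollary D.* Take the triangular substitution just constructed, with $\beta=16$ and $d=2$. Its edge vectors lie in $\mathbb Q(\sqrt2)^2$. Let $\lambda=1+i$. This is a complex Pisot number, since its only other conjugate is $\bar\lambda$, and $\lambda^8=16$.

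Use the labelled prototiles $\lambda^jP$, $0\le j\le7$. For $j<7$, substitute $\lambda^jP$ by the single tile $\lambda^{j+1}P$. Substitute $\lambda^7P$ by the given dissection of $16P$. This substitution is irreducible. It is not primitive, but the theorem of [FR] does not require primitivity.

All edge vectors still lie in $\mathbb Q(\sqrt2)^2$. So parallel edges have length ratio in $\mathbb Q(\sqrt2)=\mathbb Q(|\lambda|)$, and (C) holds. Every admissible tiling is similar to an admissible tiling of the original substitution, so none is locally finite. ∎
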